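# Time, Topology and the Converse of the Twin Paradox

Claude

*Autonomous unpublished manuscript*

**Summary**

In a finite, multiply connected space, two twins can part and meet again without either of them accelerating. In a Friedmann–Lemaître universe the older one is then the one whose route is shorter in the universal covering space. We determine in which space-times this criterion is valid. We suppose that space is compact, that routes are measured with a metric of non-positive curvature, and that there is no event horizon. No symmetry, field equation or energy condition is assumed. For flat or hyperbolic space, the criterion holds *if and only if* the universe is Robertson–Walker and the stay-at-home observers are comoving. If these observers are known to be in free fall, the same is true for variable curvature, and it suffices to test the criterion at a single one of them, at late times. The mere order of the twins' ages thus fixes the geometry, up to the scale factor.

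**A race between twins**

A traveller who circles a closed space at constant speed comes home younger than his sibling, although neither has felt an acceleration (Brans and Stewart 1973; Low 1990; Dray 1990). Barrow and Levin (2001) traced this to a preferred frame selected by the topology. Uzan et al. (2002) and Luminet (2009) sorted the travellers into homotopy classes and ranked the classes by their lengths in the universal covering space: the shorter the route, the older the twin. Roukema and Bajtlik (2008) stressed that the classes alone do not break the symmetry between the twins. All these works start from a highly symmetric space-time. We shall start from the ranking and deduce the symmetry.

Several known results infer geometry from observation. Ehlers, Geren and Sachs (1968) use isotropic radiation, and Hasse and Perlick (1988) the absence of parallax, in both cases for all observers. Kurylev, Lassas and Uhlmann (2018) recover the conformal structure from light observed in an open region. Paternain and Woolgar (2026) study rigidity from light travel times at conformal infinity. Le Gouic (2015) recovers a geodesic metric space from comparisons between all its distances. Closest to us, Meusburger (2010) lets one observer reconstruct a multiply connected universe from returning light rays, provided it is a (2+1)-dimensional vacuum. Our setting allows arbitrary matter in any dimension from 2+1 upwards, and our data are only comparisons between routes with the same endpoints. To our knowledge, no converse of the length criterion has been proved before.

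**A numerical example**

The criterion can fail. Take a flat torus whose two circumferences are 3 and 4 light years during a first epoch, and 4 and 3 light years during a second one. Two twins leave the Earth together, each along one circumference, and return five years later. In the first epoch they age $\sqrt{25-9}=4$ and $\sqrt{25-16}=3$ years. In the second they age 3 and 4 years. No fixed assignment of lengths to the routes predicts both outcomes.

This anisotropy is gross. We shall see that any departure from Robertson–Walker geometry, however weak or brief, also produces an upset.

**The rules of the race**

Let $\Sigma=X/\Gamma$ be a closed connected manifold of dimension $n\ge2$, with universal cover $X$. Routes are measured with a Riemannian metric $h$ on $\Sigma$ of sectional curvature $\le0$, and $\rho$ is the corresponding distance in $X$.

Space-time is $M=\mathbb R\times\Sigma$ with a smooth Lorentzian metric $g$. The slices $s=\text{const}$ are spacelike Cauchy surfaces, and the lines $\mathbb R\times\{y\}$, called *homebodies*, are future timelike. Every globally hyperbolic space-time with Cauchy surface $\Sigma$ can be written in this way, with the flow lines of any future timelike vector field as homebodies (by the time functions of Bernal and Sánchez 2005). The coordinate $s$ is only a label, and *no relation between $g$ and $h$ is assumed*.

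We work in the cover $\tilde M=\mathbb R\times X$. We write $p\ll q$ if a future timelike curve joins $p$ to $q$, and $I^\pm$ for chronological futures and pasts. Let $\tau(p,q)$ be the greatest proper time from $p$ to $q$, set to zero unless $p\ll q$. Thus $\tau(p,(t,x))$ and $\tau(p,(t,\gamma x))$, for $\gamma\in\Gamma$, are the ages of the oldest twins in two homotopy classes of routes between the same two events of $M$.

We use standard facts about global hyperbolicity (Beem, Ehrlich and Easley 1996):

- $\tau$ is continuous and, when positive, is attained by a geodesic, that is, by an inertial twin.
- The part of the causal future of $p$ with $s\le t$ is compact.
- $p\in\partial I^-(q)$ if and only if $q\in\partial I^+(p)$. If so, and $p\ne q$, a null geodesic lying in both boundaries joins them.

We assume throughout that $M$ is *horizon-free*: for every $p\in\tilde M$ and $x\in X$ there is a $t$ with $p\ll(t,x)$. For a scale factor $a(T)$ this means $\int^\infty dT/a=\infty$, as in the flat and hyperbolic dust or radiation models without cosmological constant.

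The length criterion reads as follows.

**(AGE)** For all $p=(s,y)$ and $(t,x)$ in $\tilde M$ and all $\gamma\in\Gamma$,
$$\rho(y,x)<\rho(y,\gamma x)\ \Longrightarrow\ \tau(p,(t,x))\ge\tau(p,(t,\gamma x)).$$

We also consider a much weaker condition. Fix one point $o\in X$, the Earth, and let $O=\Gamma o$ be the set of its *ghosts*.

**(LIGHT)** For each $\delta>0$ there is a $t_\delta$ such that, for all $t\ge t_\delta$, $p=(s,y)$ and $x,x'\in O$,
$$\rho(y,x)+\delta<\rho(y,x')\ \text{ and }\ p\ll(t,x')\ \Longrightarrow\ p\ll(t,x).$$

This says that the images of a flash reach the Earth in the order of their lengths, up to an error that vanishes at late times. It follows from (AGE), and even from (AGE) for arrivals on Earth alone.

We call $M$ *conformally static over $h$* if there is a smooth function $\eta$, increasing along the homebodies, with two properties. First, $(\eta,y)$ maps $M$ diffeomorphically onto a domain $\{\eta>\varphi(y)\}$ of $\mathbb R\times\Sigma$, where $\varphi$ is real and 1-Lipschitz, or identically $-\infty$. Second,
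$$g=f\,(-d\eta^2+h),\qquad f>0. \tag{1}$$
We call $M$ *Robertson–Walker over $h$* if moreover the spatial differential $d_yf$ vanishes. For $\eta>\eta_0=\max\varphi$ we then have $f=a(\eta)^2$, and $dT=a\,d\eta$ gives the familiar form $-dT^2+a^2h$ with comoving homebodies. The function $\varphi$ only allows for an uneven initial boundary. This cannot be excluded, because trimming the past does not affect the remaining races.

**Theorem.** *Let $M$ be horizon-free and let $h$ have non-positive curvature.*

*(a) $M$ is conformally static over $h$ if and only if (LIGHT) holds.*

*(b) $M$ is Robertson–Walker over $h$ if and only if the homebodies are inertial and (LIGHT) holds. In that case (AGE) holds, with strict inequality unless both ages vanish.*

*(c) If $h$ has constant curvature, $M$ is Robertson–Walker over $h$ if and only if (AGE) holds.*

**The twin paradox in a Robertson–Walker universe**

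We begin with the direct statements, which are essentially known (see Flores and Sánchez 2000 for the geodesics of such metrics).

For the metric (1), $(\eta,y)\ll(\eta',x)$ if and only if $\eta'-\eta>\rho(y,x)$. This gives (LIGHT). The acceleration of the homebodies is the spatial gradient of $\log\sqrt f$, so they are inertial if and only if $d_yf=0$.

Suppose $d_yf=0$. The level sets of $\eta$ in the future of an event are balls, hence connected, so $f=a(\eta)^2$ there. A traveller with $h$-speed $v(\eta)\le1$ ages $\int a\sqrt{1-v^2}\,d\eta$, and $\int v\,d\eta\ge\ell=\rho(y,x)$. For $\lambda\ge0$ we have
$$a\sqrt{1-v^2}+\lambda v\le\sqrt{a^2+\lambda^2},$$
with equality when $v=\lambda/\sqrt{a^2+\lambda^2}$. If $\ell<\eta'-\eta$, exactly one $\lambda$ makes this speed cover the distance $\ell$. Following the $h$-geodesic at that speed, we obtain
$$\tau=\min_{\lambda\ge0}\Big\{\int_\eta^{\eta'}\sqrt{a^2+\lambda^2}\,d\eta-\lambda\ell\Big\}.$$
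The minimizing $\lambda$ is positive when $\ell>0$, so $\tau$ decreases strictly with $\ell$. This proves (AGE).

Two things remain: to show that (LIGHT) implies (1), which completes (a) and (b), and to show that (AGE) implies $d_yf=0$ in constant curvature.

**Play ghosts**

Seen from very far away, a ghost becomes a direction. For a unit vector $v$ with geodesic $c_v$, put
$$b_v=\lim_{R\to\infty}\,[\rho(\cdot,c_v(R))-R].$$
By a *Busemann function* we mean any $b_v+\text{const}$. In non-positive curvature the following facts are standard (Ballmann, Gromov and Schroeder 1985).

- Busemann functions are $C^1$, with unit gradient and geodesic gradient lines. Exactly one has a prescribed value and unit gradient at a given point.
- $b_v$ depends continuously on $v$. For $R_k\to\infty$ and $v_k$ with base points tending to that of $v$, the functions $\rho(\cdot,c_{v_k}(R_k))-R_k$ tend to $b_v$ if and only if $v_k\to v$.
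- If $v,v'$ have the same base point and make an angle $\psi$, the law of cosines gives $b_{v'}(c_v(T))\ge-T\cos\psi$ for $T\ge0$.

All convergence of functions is uniform on compact sets. As $v$ runs over the connected unit sphere at $y$, the number $b_v(y')$ fills the interval $[-\rho(y,y'),\rho(y,y')]$. Hence
$$|r-r'|\le\rho(y,y')\ \Longrightarrow\ \text{some Busemann function has } b(y)=-r,\ b(y')=-r'. \tag{2}$$

The next lemma produces near-ties in all directions at once, with all possible head starts.

**Lemma 1.** *There is one sequence $R_k\to\infty$ such that, for every Busemann function $b$, some ghosts $x_k(b)\in O$ satisfy $\rho(\cdot,x_k(b))-R_k\to b$.*

*Proof.* For each $k$ choose a finite $1/k$-dense set $v_1,\dots,v_m$ of unit vectors at $o$. Let the geodesic flow act simultaneously on $m$ copies of the unit tangent bundle of $\Sigma$. It preserves a finite measure of full support. By Poincaré recurrence there are unit vectors $v_i'$ within $1/k$ of $v_i$, and a common time $R_k\ge k$, such that each $c_{v_i'}(R_k)$ is within $1/k$ of a ghost.

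Let $\mathcal B$ be the set of Busemann functions that can be approximated as stated with these $R_k$. By construction it contains $b_v$ for every unit $v$ at $o$. It is closed and $\Gamma$-invariant, so it suffices to show that Busemann functions vanishing at some ghost are dense.

Take $b=b_v+C$ with $v$ based at $o$, and let $v'$ make a small angle $\psi>0$ with $v$. Fix $A>|C|+\operatorname{diam}\Sigma$. Start at $c_v(T)$ and follow the gradient of $b_{v'}$ for a distance $A+T\cos\psi$. At the point reached,
$$b_{v'}\ge A,\qquad b_v\le A-T(1-\cos\psi)\le-A$$
for large $T$. A ghost $x$ within $\operatorname{diam}\Sigma$ of that point satisfies $b_v(x)+C<0<b_{v'}(x)+C$. So $b_{v''}(x)+C=0$ for some $v''$ on the short arc from $v$ to $v'$. Letting $\psi\to0$ gives the density. ∎

**Play light**

We now send the tips of past light cones to infinity. Such limits are standard in causality theory (Penrose 1972; Galloway and Vega 2014), and we prove the properties that we need.

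The past of $q\in\tilde M$ has the form $\{s<\sigma_q(y)\}$ with $\sigma_q:X\to[-\infty,\infty)$. Since $\Sigma$ is compact, for each $L$ there is a $C_L$ such that $\partial_s+v$ is timelike whenever $|s|\le L$ and $|v|_h\le1/C_L$. Consequently the truncation of $\sigma_q$ to $[-L,L]$ is $C_L$-Lipschitz. By the Arzelà–Ascoli theorem, the functions $X\to[-\infty,\infty]$ obeying all these bounds form a compact metrizable space.

A *front* is a limit in this space of functions $\sigma_{q_k}$ with $s(q_k)\to+\infty$. Its graph is taken over the points where it is finite. A limit of fronts is a front.

**Lemma 2.** *Let $\sigma$ be a front.*

*(i) The set $\{s<\sigma(y)\}$ contains the past of each of its points. No two points of the graph are timelike related.*

*(ii) From each point of the graph starts a future-inextendible null geodesic lying in the graph.*

*(iii) Where $\sigma$ is finite and differentiable, the covector $ds-d\sigma$ is null, and it determines the geodesic in (ii).*

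*(iv) If $\sigma=+\infty$ at one point, then $\sigma\equiv+\infty$. If $\sigma$ is $\Gamma$-invariant, then $\sigma\equiv+\infty$ or $\sigma\equiv-\infty$.*

*Proof.* (i) The first property holds for each $\sigma_{q_k}$ and passes to the limit because $\ll$ is an open relation. If $p\ll p'$ were both on the graph, lowering $p'$ slightly would contradict the first property.

(ii) A null geodesic in the graph of $\sigma_{q_k}$ joins $(\sigma_{q_k}(y),y)$ to $q_k$. A subsequence of the initial directions converges. Since $s(q_k)\to\infty$, every compact piece of the limiting geodesic is a limit of pieces of these geodesics, so it lies in the graph of $\sigma$.

(iii) The tangent hyperplane contains no timelike vector by (i), and contains a null vector by (ii). It is therefore a null hyperplane, with only one null direction.

(iv) If $\sigma(x)=+\infty$, the set in (i) contains the homebody $x$. As there is no horizon, it is all of $\tilde M$. If $\sigma$ is invariant and finite somewhere, it is unbounded above by (ii). It then takes the value $+\infty$ on the compact space $\Sigma$, a contradiction. So it takes only infinite values, and is constant by continuity. ∎

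**The converse: time recovered from the order of arrival**

Assume (LIGHT). We shall assemble the fronts coming from distant ghosts into a single function, whose inverse will be the conformal time $\eta$.

*Step 1. One function describes all the fronts.* Choose $b_0$ with $b_0(o)=0$, and put
$$t_k=\inf\{t:(0,o)\ll(t,x_k(b_0))\}.$$
This is finite because there is no horizon, and $t_k\to\infty$ because the ghosts $x_k(b_0)$ leave every compact set.

Fix a non-principal ultrafilter on the positive integers, so that limits can be taken coherently for all $b$. Let $\sigma_b$ be the limit of $\sigma_{(t_k,x_k(b))}$ along it. Each $\sigma_b$ is the limit of a subsequence, hence a front, and $\sigma_{b_0}(o)=0$.

Suppose $b(y)<b'(\gamma y)$. By Lemma 1 there is a $\delta>0$ with
$$\rho(y,x_k(b))+\delta<\rho(y,\gamma^{-1}x_k(b'))$$
for all large $k$. Applying (LIGHT) and passing to the limit gives
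$$b(y)<b'(\gamma y)\ \Longrightarrow\ \sigma_b(y)\ge\sigma_{b'}(\gamma y). \tag{3}$$

If $b(y)=b'(\gamma y)$, we claim that $\sigma_b(y)=\sigma_{b'}(\gamma y)$. When $b$ and $b'\circ\gamma$ have different gradients at $y$, their difference takes both signs arbitrarily near $y$, and the claim follows from (3) by continuity. Otherwise, compare each with a third Busemann function having the same value at $y$ and another gradient.

There is therefore a function $\Psi:X\times\mathbb R\to[-\infty,\infty]$ such that
$$\sigma_b(y)=\Psi(y,-b(y))\quad\text{for all } b \text{ and } y. \tag{4}$$
It is $\Gamma$-invariant in $y$ and non-decreasing in its second argument $r$, and $\Psi(o,0)=0$.

By (2), the truncations of $\Psi(y,r)$ and $\Psi(y',r')$ differ by at most $C_L\rho(y,y')$ whenever $|r-r'|\le\rho(y,y')$. Taking $r=r'$ shows that they are Lipschitz in $y$. Passing through a point at distance $|r-r'|$ from $y$ shows that they are Lipschitz in $r$. So $\Psi$ is continuous, and locally Lipschitz where it is finite.

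The limits $\Psi(\cdot,\pm\infty)$ are the limits of the fronts $\sigma_{b\mp C}$ as $C\to\infty$. They are thus $\Gamma$-invariant fronts, and Lemma 2(iv) with $\Psi(o,0)=0$ gives $\Psi(\cdot,\pm\infty)\equiv\pm\infty$. Also, each $b$ is positive at some ghost, where $\sigma_b\le\Psi(o,0)=0$. By Lemma 2(iv) again, $\Psi$ never equals $+\infty$.

It follows that $\Psi$ is finite on an open set $D=\{r>\varphi(y)\}$, and that
$$F(y,r)=(\Psi(y,r),y)$$
is a locally Lipschitz map from $D$ *onto* $\tilde M$.

*Step 2. The light cones are round.* Call a point of $D$ *regular* if $\Psi$ is differentiable there and $\Psi_r>0$. The Jacobian of $F$ is $\Psi_r$, up to sign. By Rademacher's theorem and the area formula, almost every event is the image of a regular point.

Split the metric along and across the homebodies:
$$g=-\beta^2(ds-\alpha)^2+g_\perp .$$
At each event, $\beta>0$, $\alpha$ is a covector on $X$, and $g_\perp$ is a scalar product on $T_yX$. All three are smooth. A covector $ds-\xi$ is null exactly when $\xi$ lies on the ellipsoid $|\xi-\alpha|_{g_\perp}=1/\beta$.

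Let $(y,r)$ be regular. Every $h$-unit covector $\theta$ at $y$ equals $-db$ for some $b$ with $b(y)=-r$. By (4),
$$d\sigma_b=d_y\Psi+\Psi_r\,\theta .$$
As $\theta$ varies, these covectors describe an ellipsoid. By Lemma 2(iii) it is contained in the previous one, so the two coincide. Comparing centres and shapes,
$$d_y\Psi=\alpha,\qquad g_\perp=\beta^2\Psi_r^2\,h\qquad\text{at }F(y,r). \tag{5}$$
By continuity, $g_\perp=fh$ everywhere on $\tilde M$, with $f$ smooth and positive.

The equality of the ellipsoids also shows that *every* future null geodesic from $p=F(y,r)$ lies in the graph of some $\sigma_b$ with $b(y)=-r$. We deduce that the light cone of $p$ meets the homebody $y'$ at the time
$$T_p(y'):=\inf\{s':p\ll(s',y')\}=\Psi\big(y',\,r+\rho(y,y')\big). \tag{6}$$
Indeed, $T_p(y')$ is finite, and $\sigma_b\le T_p$ whenever $b(y)=-r$, by Lemma 2(i). Choosing $-b(y')=r+\rho(y,y')$ gives the inequality "$\ge$". Conversely, $(T_p(y'),y')$ lies on a null geodesic from $p$, hence on the graph of one such $\sigma_b$. Since $-b(y')\le r+\rho(y,y')$, this gives "$\le$".

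*Step 3. $\Psi$ increases strictly with $r$ on $D$.* Suppose that $\Psi(y',\cdot)$ has a constant finite value $s'$ on $[r_1,r_2]$, with $r_1<r_2$. We claim that for every $y$, writing $\rho=\rho(y,y')$,
$$\Psi(y,r_1-\rho)=\Psi(y,r_2-\rho). \tag{7}$$
Otherwise the set of events $(s,y)$ with $\Psi(y,r_1-\rho)<s<\Psi(y,r_2-\rho)$ is open and non-empty. Almost every event $p$ in it is the image of a regular point with $r_1<r+\rho<r_2$, so $T_p(y')=s'$ by (6). All these events lie on $\partial I^-((s',y'))$, which is a graph and has measure zero. This contradiction proves (7).

Now take $[r_1,r_2]$ maximal. Choose $y$ so close to $y'$ that $0<2\rho<r_2-r_1$ and $\Psi(y,r_1-\rho)$ is finite. Apply (7) from $y'$ to $y$, and then from $y$ back to $y'$. We find that $\Psi(y',\cdot)$ is constant on $[r_1-2\rho,r_2-2\rho]$. This interval overlaps $[r_1,r_2]$, contradicting maximality.

*Step 4. Smoothness.* Suppose that $\Psi$ is differentiable at $(y,r)\in D$ with $\Psi_r=0$. All the fronts $\sigma_b$ with $b(y)=-r$ then have the same differential at $y$. By Lemma 2(iii) their graphs share a null geodesic, which contains an event $(s',y')$ with $y'\ne y$. By (2) and (4), $\Psi(y',\cdot)=s'$ on an interval of length $2\rho(y,y')$. Step 3 forbids this.

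So almost every point of $D$ is regular, and (5) gives
$$d\Psi=(\alpha\circ F)+\Big(\frac{\sqrt f}{\beta}\circ F\Big)\,dr$$
almost everywhere. The right-hand side is continuous, so $\Psi$ is $C^1$ and the equation holds everywhere. By induction $\Psi$ is smooth, with $\Psi_r>0$.

Thus $F$ is a $\Gamma$-equivariant diffeomorphism, and $F^*(ds-\alpha)=\Psi_r\,dr$. Renaming $r$ as $\eta$, we get
$$g=-\beta^2\Psi_r^2\,d\eta^2+fh=f(-d\eta^2+h).$$
Finally, (6) now holds at every point and its left side is finite. Hence $\varphi(y')\le\varphi(y)+\rho(y,y')$, so $\varphi$ is 1-Lipschitz or identically $-\infty$. Parts (a) and (b) of the theorem are proved.

**Dead heats**

Light cannot detect the factor $f$, but twins can. Assume (AGE) and constant curvature. By (a), the metric has the form (1), and we must prove $d_yf=0$.

Let $c$ be the unit-speed geodesic from $y$ to $x$, of length $\ell>0$, and put
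$$I(\eta,y,x)=\int_0^\ell f(\eta+r,c(r))\,dr .$$

**Lemma 3.** *If $\rho(y,x)=\rho(y,\gamma x)>0$, then $I(\eta,y,x)=I(\eta,y,\gamma x)$.*

*Proof.* We may suppose $\gamma x\ne x$. A small displacement of $y$ can make either route the shorter. By (AGE) and the continuity of $\tau$, the two routes therefore give equal ages for every arrival time. It remains to show that
$$\tau\big((\eta,y),(\eta+\ell+\varepsilon,x)\big)^2=2\varepsilon I+o(\varepsilon)\qquad(\varepsilon\downarrow0).$$

A traveller between these events has speed $v\le1$ with $\int v\,d\eta\ge\ell$, so $\int(1-v^2)\,d\eta\le2\varepsilon$. As $\varepsilon\to0$, all such travellers converge uniformly to the light ray over $c$, by compactness and the uniqueness of that geodesic. The Cauchy–Schwarz inequality bounds the square of the age by
$$\int f\,d\eta\int(1-v^2)\,d\eta\le2\varepsilon\,(I+o(1)).$$
This bound is attained, to leading order, by following $c$ with $d\eta/dr=1+\varepsilon f/I$, where $f$ is evaluated on the light ray. ∎

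*Races round a closed geodesic.* Lift a closed geodesic of length $2\ell$ to a line $c(u)$ in $X$, with $\gamma c(u)=c(u+2\ell)$. Identify the normal spaces along $c$ by parallel transport. Then $\gamma$ acts on them as a fixed orthogonal map $\Theta$.

For $\eta>\eta_0$, let $\nu(\eta,u)$ be the normal component of the $h$-gradient of $f(\eta,\cdot)$ at $c(u)$. It satisfies $\nu(\eta,u+2\ell)=\Theta\,\nu(\eta,u)$. We abbreviate $\nu^\pm=\nu(\eta+r,u\pm r)$.

The two half-turns from $y=c(u)$ to $x=c(u-\ell)$ and to $\gamma x=c(u+\ell)$ are a dead heat. Near this pair $(y,x)$, the equation $\rho(y,x)=\rho(y,\gamma x)$ defines a smooth hypersurface of $X\times X$. Displacements of $y$ or $x$ normal to $c$ are tangent to it, because they change neither length to first order. We may therefore differentiate Lemma 3 in these directions.

The corresponding Jacobi fields are proportional to $S(\ell-r)$ and $S(r)$. Here $S(r)=r$ in flat space, and $S(r)=\kappa^{-1}\sinh\kappa r$ in curvature $-\kappa^2$. The two displacements give
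$$P(\eta,u):=\int_0^\ell S(\ell-r)\,\nu^+dr=\int_0^\ell S(\ell-r)\,\nu^-dr,$$
$$Q(\eta,u):=\int_0^\ell S(r)\,\nu^+dr=\Theta\int_0^\ell S(r)\,\nu^-dr .$$

The operator $\partial_\eta\pm\partial_u$ acts on $\nu^\pm$ as $d/dr$. Write $S_0=S(\ell)$ and $S_1=S'(\ell)$. Integrate by parts, using the identity $S_0S'(r)=S_1S(r)+S(\ell-r)$ and the same identity with $r$ replaced by $\ell-r$. This yields
$$\begin{aligned}
S_0(\partial_\eta+\partial_u)P&=-S_0^2\,\nu(\eta,u)+S_1P+Q,\\
S_0(\partial_\eta-\partial_u)P&=-S_0^2\,\nu(\eta,u)+S_1P+\Theta^{-1}Q,\\
S_0(\partial_\eta+\partial_u)Q&=S_0^2\,\nu(\eta+\ell,u+\ell)-S_1Q-P,\\
S_0(\partial_\eta-\partial_u)Q&=S_0^2\,\nu(\eta+\ell,u+\ell)-S_1Q-\Theta P.
\end{aligned}\tag{8}$$
Subtracting in pairs eliminates $\nu$:
$$2S_0\,\partial_uP=(1-\Theta^{-1})Q,\qquad 2S_0\,\partial_uQ=(\Theta-1)P. \tag{9}$$

Consider a complex eigenspace on which $\Theta=e^{i\psi}$, with $-\pi<\psi\le\pi$. If $\psi=0$, then (9) says that these components of $P$ and $Q$ do not depend on $u$.

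If $\psi\ne0$, then $\partial_u^2P=-\mu^2P$ with $\mu=|\sin(\psi/2)|/S_0$, while $P(\eta,u+2\ell)=e^{i\psi}P(\eta,u)$. A non-zero solution requires $2\mu\ell\equiv\pm\psi\pmod{2\pi}$. But $S_0\ge\ell$, so
$$0<2\mu\ell\le2|\sin(\psi/2)|<|\psi|\le\pi .$$
This component of $P$ therefore vanishes, and by (9) so does that of $Q$.

In all cases $\partial_uP=\partial_uQ=0$, and the first line of (8) gives $\partial_u\nu=0$. In other words, the tangent to any closed geodesic is an eigenvector of the spatial Hessian of $f$.

These tangents are dense in the unit tangent bundle of $\Sigma$. For flat spaces this follows from Bieberbach's theorem, and for closed hyperbolic spaces it is the classical density of periodic orbits of the geodesic flow. So every vector is an eigenvector, and $\operatorname{Hess}f=(\Delta f/n)\,h$. On each slice $\eta>\eta_0$, Bochner's formula now gives
$$\int(\Delta f)^2=\int|\operatorname{Hess}f|^2+\int\operatorname{Ric}(\nabla f,\nabla f)\le\frac1n\int(\Delta f)^2 .$$
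Hence $\Delta f=0$, and $f$ is constant on the slice.

*The earliest times.* If $\varphi\equiv-\infty$ the proof is finished. Otherwise fix $\eta_1>\eta_0$. For an event $(\eta,y)$ with $\eta<\eta_1$ and a unit vector $v$ at $y$, put
$$w(\eta,y,v)=\int_0^{\eta_1-\eta}f(\eta+r,c_v(r))\,dr .$$
Given $v\ne v'$ at $y$, take the ghosts $x_k(b_v)$ and $x_k(b_{v'})$ of Lemma 1. Since $b_v-b_{v'}$ changes sign near $y$, there are points $y_k\to y$ equidistant from the two ghosts. The directions from $y_k$ to them tend to $v$ and $v'$.

Apply Lemma 3 at $y_k$. The parts of the two integrals after the time $\eta_1$ are equal, so the earlier parts are equal too. In the limit, $w(\eta,y,v)=w(\eta,y,v')$. Thus $w$ does not depend on $v$, and differentiating along a light ray gives
$$\partial_\eta w+d_yw(v)=-f\quad\text{for every unit } v .$$
It follows that $d_yw=0$, and then $d_yf=-\partial_\eta d_yw=0$. Part (c) is proved.

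**The twin paradox and restored symmetry**

The theorem guarantees upsets. Suppose that the homebodies are inertial and that $M$ is not Robertson–Walker over $h$. Then (LIGHT) fails at every homebody. So for some $\delta>0$ there are arbitrarily late times at which a route can be completed, while another one, shorter by more than $\delta$, cannot. Delay the reunion until just after the shorter route becomes possible. Its traveller's age is then positive but arbitrarily small, while that of his rival stays bounded away from zero. *At arbitrarily late reunions, the inertial twin on the longer route is the older, by as large a factor as one likes.*

Neither hypothesis of the theorem can simply be dropped.

1) *Horizons.* Restrict any metric $-ds^2+h_s$ to a time interval so short that light cannot cover half the $h$-length of the shortest non-contractible loop. The longer of two routes is then never possible, and (AGE) holds trivially.

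2) *Curvature.* On $S^1\times S^{n-1}$ with $n\ge3$ and the product metric $h$, take
$$g=-ds^2+d\xi^2+B(s)^2\,d\Omega^2,$$
where $B$ is non-constant and lies between two positive bounds. There is no horizon and the homebodies are inertial. Scaling down a traveller's $\xi$-velocity makes him older, so (AGE) holds. Yet the homebodies have shear, which is impossible for a metric of the form (1).

Two questions are left open. We do not know whether (c) extends to variable curvature. Nor do we know whether round trips alone suffice, since our twins may set out from any event.

The length criterion was obtained as a consequence of the symmetry of the Friedmann–Lemaître models. In a horizon-free universe with compact flat or hyperbolic space, it is equivalent to that symmetry. Moreover, when the homebodies fall freely, reunions at one of them suffice: its ghosts supply the other viewpoints that would otherwise be postulated through the Copernican principle.
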